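\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\IA{\operatorname{IA}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\im{\operatorname{im}}
\newcommand\rad{\operatorname{rad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\Bbbk}
\newcommand\repS{\mathbb{S}}
\newcommand\gpS{\mathfrak{S}}
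\newcommand\gpH{\mathfrak{H}}
\newcommand\p{\mathfrak{p}}
\newcommand\f{\mathfrak{f}}
\newcommand\n{\mathfrak{n}}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\mm{\mathbf{m}}
\newcommand\sall{\sigma_{\mathrm{all}}}

\title[Jacobi diagrams over Torelli groups and arbitrary rings]{Indecomposability of spaces of Jacobi diagrams over Torelli groups and over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism group $\Aut(F_n)$ of the free group acts on the space $A_d(n)$ of Jacobi diagrams of degree $d$ on $n$ oriented arcs. In characteristic $0$, Katada decomposed $A_d(n)$ into a symmetric power and a complement $A_dQ(n)$, and proved that the complement is indecomposable for $d=2$, $n\ge3$ and for $n\ge2d$.
We prove that $A_dQ(2g)$ remains indecomposable on restriction to the Torelli group of a surface of genus $g\ge d+1$ with one boundary component.
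We also remove the hypothesis on the coefficients. Over any commutative ring $K$ and for $d\ge2$, the endomorphism ring of the $\Aut(F_n)$-module $A_d(n)$ is $K[J]/(J^2-(2d-1)!!\,J)$ if $n\ge2d+1$, or if $n\ge d+1$ and $2$ is invertible. In these ranges $A_d(n)$ is indecomposable over $\Z$, and it is indecomposable in characteristic $p$ exactly when $3\le p\le2d-1$.
Finally, we show that $A_3Q(3)$ is decomposable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Kontsevich integral} of a string link or a bottom tangle with $n$ components is a series of \emph{Jacobi diagrams} on $n$ oriented arcs \cite{BN1,BN2}. Habiro and Massuyeau \cite{HM} made this invariant into a functor on bottom tangles in handlebodies. From the degree $0$ part of its target category, Katada \cite{K1} obtained an action of the automorphism group $\Aut(F_n)$ of the free group $F_n$ on the space $A_d(n)$ of diagrams of degree $d$, and she began the study of the direct summands of this module.

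We strengthen her decomposition theorem in two directions. We replace $\Aut(F_n)$ by a much smaller group, the Torelli group of a surface, and we replace the field of characteristic $0$ by an arbitrary commutative ring. Throughout the paper, $d\ge2$ and $\K$ is a field of characteristic $0$.

\subsection{The decomposition of $A_d(n)$}
Over $\K$, there is a decomposition of $\Aut(F_n)$-modules
\begin{equation}\label{eq:PQ}
 A_d(n)=A_dP(n)\oplus A_dQ(n),
\end{equation}
where $A_dP(n)$ is the simple module $\Sym^{2d}H^1(F_n;\K)$. For $d=2$ the two summands are denoted by $A_2'(n)$ and $A_2''(n)$ in \cite{K1}. The main theorem of that paper says that $A_2''(n)$ is uniserial of length $3$, hence indecomposable, for $n\ge3$. In \cite{K2}, Katada proved \eqref{eq:PQ} for all $d$, showed that $A_dQ(n)$ is indecomposable for $n\ge2d$, and lowered this bound for $d=3,4$.

Vespa \cite{V} gave another proof of the splitting, using Powell's description of polynomial functors on free groups by modules over the Lie PROP \cite{P}. Indecomposability over the whole category of Jacobi diagrams in handlebodies is studied in \cite{K4}, and homology with coefficients in $A_d(n)$ in \cite{K3,K5}. All of these works are in characteristic $0$.

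\subsection{Restriction to the Torelli group}
Let $\Mod_{g,1}$ be the mapping class group of a compact oriented surface of genus $g$ with one boundary component. It is a subgroup of $\Aut(F_{2g})$. The \emph{Torelli group} $\cI_{g,1}\subset\Mod_{g,1}$ is the kernel of the action on the homology of the surface.

\begin{theorem}[see Theorem \ref{th:torelli}]\label{intro:torelli}
Let $g\ge d+1$. Over $\K$, the module $A_dQ(2g)$ is indecomposable over the Torelli group $\cI_{g,1}$, and over each of its subgroups of finite index. In particular, \eqref{eq:PQ} is an indecomposable decomposition of $\Mod_{g,1}$-modules.
\end{theorem}

The Torelli group is the first term of the Johnson filtration. The theorem fails for the second term when $d=2$, and for the third term for every $d$ (Remark \ref{rem:johnson}).

The Torelli group acts trivially on the associated graded space of $A_d(2g)$, so composition factors do not distinguish its submodules. By a theorem of Hain \cite{H1}, the problem is to study the operators that commute with a copy of $\Lambda^3H^1(F_{2g};\C)$. We choose two complementary Lagrangians and argue by induction on the number of legs colored by the second one. The inductive step rests on a diagrammatic analogue of Whitehead's second lemma (Lemma \ref{lem:cut}). No knowledge of a basis of $A_d(n)$ is needed.

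\subsection{Arbitrary coefficient rings}
Chord diagrams modulo the 4T relation define $A_d(n)$ over any commutative ring $K$. This module has a natural endomorphism $J$, which replaces a chord diagram by the sum of all $(2d-1)!!$ chord diagrams with the same endpoints.

\begin{theorem}[see Theorem \ref{th:ring} and Corollary \ref{cor:ring}]\label{intro:ring}
Let $K$ be a commutative ring. Suppose that $n\ge2d+1$, or that $n\ge d+1$ and $2\in K^\times$. Then
$$\End_{K\Aut(F_n)}(A_d(n))=K[J]/\bigl(J^2-(2d-1)!!\,J\bigr).$$
If the only idempotents of $K$ are $0\ne1$, then $A_d(n)$ is indecomposable when $(2d-1)!!\notin K^\times$, and is the direct sum of two indecomposable modules otherwise.
\end{theorem}

Thus $(2d-1)!!$ is the exact obstruction to \eqref{eq:PQ}. For example, let $d=2$ and $n\ge3$. The decomposition of \cite{K1} exists and is indecomposable in every characteristic $p\ge5$, whereas $A_2(n)$ itself is indecomposable in characteristic $3$. For $K=\K$, the theorem recovers the indecomposability theorem of \cite{K2} by a different argument, in the range $n\ge d+1$. The formula for the endomorphism ring fails over $\Q$ for $2\le n\le d-1$, and it can fail over $\mathbb F_2$ for $n=2d-2$ (Remark \ref{rem:sharp}).

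\subsection{The case of rank $3$}
The most natural extension of the theorem of \cite{K1} would be that $A_dQ(n)$ is indecomposable for all $d\ge2$ and $n\ge3$. This is false.

\begin{theorem}[see Theorem \ref{th:three}]\label{intro:three}
Over $\K$, the $\Aut(F_3)$-module $A_3Q(3)$ has a simple proper direct summand of dimension $6$.
\end{theorem}

Hence no improvement of the range for $d=3$ can include $n=3$, and the bound $n\ge d+1$ of Theorem \ref{intro:ring} is optimal for $d=3$, as it is for $d=2$ by \cite{K1}. We do not know whether $A_dQ(n)$ is indecomposable over $\K$ for all $d$ when $n\ge4$, or whether the genus bound of Theorem \ref{intro:torelli} is optimal.

\subsection{Organization of the paper}
Section \ref{s:pre} fixes the notation for diagrams and for the actions on them. In Section \ref{s:J}, we construct $J$. In Section \ref{s:ring}, we prove Theorem \ref{intro:ring}. Section \ref{s:open} contains lemmas on open Jacobi diagrams, which we use in Section \ref{s:torelli} to prove Theorem \ref{intro:torelli}. In Section \ref{s:three}, we prove Theorem \ref{intro:three}.

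\section{Preliminaries}\label{s:pre}

In this section, we recall the functor $A_d$ in a form that is valid over any ring, and describe the action of derivations in characteristic $0$. We write $[n]=\{1,\dots,n\}$ and $F_n=\langle x_1,\dots,x_n\rangle$.

\subsection{Chord diagrams and the functor $A_d$}\label{ss:chord}
Let $K$ be a commutative ring, and let $X_n$ be the union of $n$ numbered oriented arcs. Let $C_d(n)$ be the free $K$-module on the chord diagrams with $d$ chords on $X_n$. We write $c_{ij}$ for a chord from the $i$-th to the $j$-th arc, and multiply diagrams by concatenating the arcs. A \emph{4T relator} is obtained from $[c_{12},c_{13}+c_{23}]$ by placing the three arcs as disjoint intervals in $X_n$ and adding $d-2$ chords with endpoints outside these intervals. Let
$$\pi\colon C_d(n)\to A_d(n)$$
be the quotient by the 4T relators. For $K=\K$, this is the space of Jacobi diagrams of degree $d$ on $X_n$ modulo the STU relation \cite{BN1,BN2}.

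Let $\cU=K\langle y_1,\dots,y_{2d}\rangle$ be the free algebra, regarded as a cocommutative Hopf algebra with primitive generators. A homomorphism $f\colon F_m\to F_n$ induces a map $f^*\colon\cU^{\otimes n}\to\cU^{\otimes m}$, which substitutes iterated coproducts and antipodes into the words $f(x_j)$; see \cite{CK}. Let $W(n)\subset\cU^{\otimes n}$ be the part of degree $1$ in each $y_i$, and let $\cP$ be the set of perfect matchings of $[2d]$. Then
\begin{equation}\label{eq:CW}
 C_d(n)=W(n)\otimes_{K\gpS_{2d}}K\cP,
\end{equation}
so $f^*$ acts on chord diagrams. Let $\sigma_0=\{\{1,2\},\dots,\{2d-1,2d\}\}\in\cP$. The 4T relators are the elements
\begin{equation}\label{eq:4T}
 (s_1w+s_2w)\otimes\sigma_0,
\end{equation}
where $w$ is a tensor of words containing each $y_i$ with $i\ne3$ once, and $s_k$ is the substitution $y_k\mapsto[y_k,y_3]$. These substitutions commute with $f^*$. Hence $A_d$ is a contravariant functor on free groups. For $K=\K$ it is the functor of \cite{K1}, up to the convention for the direction of the arcs.

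Permutations of the generators permute the arcs. We also use the following maps.
\begin{itemize}
\item The map $e_i$ induced by $x_i\mapsto1$ kills the diagrams with an endpoint on arc $i$ and fixes the others.
\item The map $\iota_i$ induced by $x_i\mapsto x_i^{-1}$ reverses the order of the $k$ endpoints on arc $i$ and multiplies by $(-1)^k$.
\item The map $\tau_{ji}^{+}$ induced by $x_j\mapsto x_jx_i$ is the sum over all ways of moving a subset of the endpoints on arc $i$ to the terminal end of arc $j$. For the map $\tau_{ji}^-$ induced by $x_j\mapsto x_jx_i^{-1}$, the $k$ moved endpoints are reversed and contribute $(-1)^k$. The automorphisms $x_j\mapsto x_i^{\pm1}x_j$ do the same at the initial end.
\end{itemize}

The \emph{support} of a diagram is the set of arcs that carry an endpoint. The terms of a 4T relator have the same support, so $A_d(n)=\bigoplus_{S\subset[n]}A_d(n)_S$. We write $y_S$ for the components of $y$. The projections are polynomials in the $e_i$. For $r\le n$, we regard $A_d(r)$ as a direct summand of $A_d(n)$ by adding empty arcs. A 4T relator has at most $2d-1$ arcs in its support, so
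$$A_d(2d)_{[2d]}=C_d(2d)_{[2d]}=K\cP.$$

\subsection{Open Jacobi diagrams}
Now let $K=\K$. An \emph{open Jacobi diagram} is a vertex-oriented uni-trivalent graph in which every component has a \emph{leg}, that is, a univalent vertex. Its degree is half its number of vertices. Let $D_\ell$ be the $\gpS_\ell$-module spanned by such diagrams of degree $d$ with legs numbered $1,\dots,\ell$, modulo the AS and IHX relations. For a vector space $U$, set
$$M_\ell(U)=U^{\otimes\ell}\otimes_{\K\gpS_\ell}D_\ell,\qquad M(U)=\bigoplus_{\ell}M_\ell(U).$$
This is the space of diagrams with legs colored by $U$. The color of a leg $p$ is denoted by $c_p$.

Let $V_n=H^1(F_n;\K)$, with the basis $v_1,\dots,v_n$ dual to $x_1,\dots,x_n$. Then $M(V_n)$ is the space $B_d(n)$ of \cite{K1}. We identify it with $A_d(n)$ by the PBW map \cite{BN1,BN2}, which averages over the ways of attaching the legs of color $v_i$ to arc $i$. The span $A_{d,k}(n)$ of the diagrams with at least $k$ trivalent vertices becomes $\bigoplus_{\ell\le2d-k}M_\ell(V_n)$.

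For distinct legs $p,q$ of a diagram $\Gamma$, let $\Gamma_{[p,q]}$ be obtained by joining $p$ and $q$ at a new trivalent vertex that carries a new leg. This operation preserves the degree. For a fixed leg $p$, the AS and IHX relations give the well-known relation
\begin{equation}\label{eq:inv}
 \sum_{q\ne p}\Gamma_{[p,q]}=0,
\end{equation}
where in each term the new leg inherits the number or color of $q$. For $u\in U$ and $\lambda,\lambda'\in U^*$, define $T(u;\lambda,\lambda')\colon M_\ell(U)\to M_{\ell-1}(U)$ by
$$T(u;\lambda,\lambda')\Gamma=\sum_{p\ne q}\lambda(c_p)\lambda'(c_q)\,\Gamma_{[p,q]},$$
where the new leg has color $u$.

To see that a diagram is nonzero, we use the $\mathfrak{so}_3$ weight system. It treats the colors as vectors in Euclidean $3$-space, the vertices as determinants and the edges as contractions. Inserting a bubble in an edge multiplies the value by $-2$.

\subsection{The action of derivations}
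Let $\p$ be the Malcev Lie algebra of $F_n$ over $\K$. It is the completed free Lie algebra on the elements $\log x_i$. The next proposition is essentially known; compare \cite{TW,P,V}, and \cite{K2} for the associated graded statement. We include the proof.

\begin{proposition}\label{prop:der}
The action of $\Aut(F_n)$ on $A_d(n)=M(V_n)$ extends to an algebraic action of $\Aut(\p)$. Linear substitutions of the $\log x_i$ act on the colors. If $w$ is a Lie monomial, then the derivation that sends $\log x_i$ to $w$ and kills the other generators acts as the sum over all ways of gluing the leaves of the tree $w$ to legs of the corresponding colors, with the root colored by $v_i$. In particular, the derivations of degree $1$ act by the operators $T(u;\lambda,\lambda')$.
\end{proposition}

\begin{proof}
Let $\f\subset\cU$ be the free Lie algebra on the $y_i$, and complete everything with respect to the degree. Identify $\xi=\sum_iv_i\otimes\xi_i\in V_n\otimes\f$ with the homomorphism $\p\to\f$ given by $\log x_i\mapsto\xi_i$. The symmetrization isomorphism $\Sym(V_n\otimes\f)\to\cU^{\otimes n}$ sends $\exp\xi$ to $e^{\xi_1}\otimes\dots\otimes e^{\xi_n}$. On such tensors $f^*$ evaluates the words $f(x_j)$. Hence
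$$f^*\exp\xi=\exp(\xi\circ f).$$
For $f\in\Aut(\p)$, each coordinate of the right-hand side is a polynomial in $\xi$, and hence a linear function of $\exp\xi$. So the same formula defines an algebraic right action of $\Aut(\p)$. It commutes with the endomorphisms of $\f$. Therefore it preserves $W(n)$, and it descends to $A_d(n)$ by \eqref{eq:CW} and \eqref{eq:4T}. Symmetrization induces the PBW map. Finally, differentiation shows that the given derivation sends $\exp\xi$ to $\exp\xi\cdot(v_i\otimes w(\xi_1,\dots,\xi_n))$, which is the stated gluing.
\end{proof}

In particular, derivations of positive degree kill every diagram whose legs all have the same color. A nonzero diagram of this kind with $\ell$ legs generates a submodule isomorphic to $\Sym^\ell V_n$.

\section{The endomorphism $J$}\label{s:J}

In this section, we determine which natural endomorphisms of $C_d$ induced by matchings respect the 4T relation. The ring $K$ is arbitrary.

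Let $\gpH=\gpS_2\wr\gpS_d$ be the stabilizer of $\sigma_0$. Each $x\in(K\cP)^{\gpH}$ determines an $\gpS_{2d}$-endomorphism of $K\cP$ with $\sigma_0\mapsto x$. By \eqref{eq:CW}, it gives a natural endomorphism $\Phi_x$ of $C_d$.

For $i\ne j$, let $b_{ij}\colon K\cP\to C_d(2d)$ move the endpoint on arc $j$ to arc $i$, after the existing endpoint, and subtract the same with the opposite order. This is a difference of two maps $f^*$. Every 4T relator is the image under some $f^*$ of
$$\rho=(b_{13}+b_{23})\sigma_0=[c_{12},c_{14}+c_{24}]\,c_{56}\cdots c_{2d-1,2d}.$$
Hence $\Phi_x$ descends to $A_d$ if and only if $\pi(b_{13}+b_{23})x=0$. Set $\sall=\sum_{\sigma\in\cP}\sigma$.

\begin{lemma}\label{lem:4T}
An element $x\in(K\cP)^{\gpH}$ satisfies $\pi(b_{13}+b_{23})x=0$ if and only if $x\in K\sigma_0+K\sall$.
\end{lemma}

\begin{proof}
We have $\pi\rho=0$ and $b_{ij}\sall=0$, which proves the ``if'' part.

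Conversely, write $x=\sum a_\sigma\sigma$. The edges of $\sigma$ and $\sigma_0$ together form a disjoint union of cycles, and the $\gpH$-orbit of $\sigma$ is determined by their lengths. Suppose that $\sigma\ne\sigma_0$ has at least two cycles. Applying an element of $\gpH$, we may assume that $\sigma(1)\ne2$ and that $1$ and $3$ lie on different cycles. Then $u=\sigma(1)$ and $v=\sigma(3)$ do not belong to $\{1,2,3\}$.

Let $\kappa$ be the product of the other $d-2$ chords of $\sigma$. Define a linear form $\lambda$ on $C_d(2d)$ to be $1$ on the three diagrams
$$c_{1u}c_{1v}\kappa,\qquad c_{uv}c_{u1}\kappa,\qquad c_{v1}c_{vu}\kappa,$$
and $0$ on all other diagrams. A 4T relator involving one of them has $2d-1$ arcs in its support. It is therefore of the form $([c_{pq},c_{pr}]+[c_{qp},c_{qr}])\kappa$ with $\{p,q,r\}=\{1,u,v\}$. The value $\lambda([c_{pq},c_{pr}]\kappa)$ is the sign of the permutation $(p,q,r)$ of $(1,u,v)$. So $\lambda$ kills all 4T relators.

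We have $\lambda(b_{23}x)=0$, since every term of $b_{23}x$ has two endpoints on arc $2$. Hence
$$0=\lambda(b_{13}x)=a_\sigma-a_{(1\,3)\sigma}.$$
The matching $(1\,3)\sigma$ has one cycle fewer than $\sigma$. By induction, every $\sigma\ne\sigma_0$ has the same coefficient as the matchings with a single cycle.
\end{proof}

Let $J$ be the endomorphism of $A_d$ induced by $\Phi_{\sall}$. It factors as
$$A_d(n)\to\Sym^{2d}(K^n)\to A_d(n),$$
where the first map records the number of endpoints on each arc. The composite in the other order is multiplication by $|\cP|=(2d-1)!!$. Thus
\begin{equation}\label{eq:JJ}
 J^2=(2d-1)!!\,J,
\end{equation}
and if $(2d-1)!!\in K^\times$, then $A_d(n)=\im J\oplus\ker J$ with $\im J\cong\Sym^{2d}(K^n)$.

For $K=\K$, the subfunctors $\im J$ and $\ker J$ are generated by $\sall$ and by the differences of matchings, respectively. So they are the functors $A_dP$ and $A_dQ$ of \cite{K2}. On $M(V_n)$, the map $J/(2d-1)!!$ is the projection onto the summand $\Sym^{2d}V_n$ of $M_{2d}(V_n)=\Sym^d(\Sym^2V_n)$. It commutes with $\Aut(\p)$, because the action of $\Aut(\p)$ on $W(n)$ commutes with $\gpS_{2d}$.

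\section{$\Aut(F_n)$-module structure of $A_d(n)$ over a ring}\label{s:ring}

In this section, we prove Theorem \ref{intro:ring}. We treat its two cases together, using the following notation.
\begin{itemize}
\item[(a)] If $2\in K^\times$ and $n\ge d+1$, set $r=d$ and $z=c_{11}c_{22}\cdots c_{dd}$.
\item[(b)] If $n\ge2d+1$, set $r=2d$ and $z=\sigma_0=c_{12}c_{34}\cdots c_{2d-1,2d}$.
\end{itemize}
In both cases $r<n$, and $z\in C_d(n)$ has support $[r]$.

\subsection{A cyclic generator}

\begin{lemma}\label{lem:cyclic}
The $K\Aut(F_n)$-module $C_d(n)$ is generated by $z$.
\end{lemma}

\begin{proof}
It suffices to construct a given diagram $\Gamma$ up to a permutation of the arcs. In case (b), the operator $\tau^+_{ji}-1$ moves a lone endpoint on arc $i$ to the end of arc $j$. So we can assemble each nonempty arc of $\Gamma$ on the arc that carries its first endpoint.

Consider case (a). We identify the chords of $z$ with those of $\Gamma$, and call the arcs $1,\dots,d$ \emph{storage arcs}. If arc $i$ carries just one or both endpoints of a single chord, then $\tau_{ji}^+-\tau_{ji}^-$ moves exactly one of them to the terminal end of arc $j$, with coefficient $2$ or $4$. The same can be done at the initial end. We use these moves to assemble the arcs of $\Gamma$ one at a time.

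Let $G$ be the graph whose vertices are the nonempty arcs of $\Gamma$ and whose edges are the chords. We treat its components one at a time, beginning with those that contain a cycle. Within a component, we order the vertices so that each vertex but the first is adjacent to an earlier one. Such a vertex has an endpoint whose partner is already in place. This endpoint is alone on its storage arc, and we assemble the vertex on that arc by adding endpoints on both sides.

For the first vertex of a component we need an empty arc. If the finished components have $v$ vertices and $e$ edges, then $d+v-e$ arcs are nonempty. If all finished components contain a cycle, this number is at most $d<n$. Otherwise all remaining components are trees, and this number is less than the number of vertices of $G$, which is at most $n$. So an empty arc is always available.
\end{proof}

\subsection{The endomorphism ring}

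\begin{theorem}\label{th:ring}
In cases (a) and (b), the $K$-module $\End_{K\Aut(F_n)}(A_d(n))$ is free with basis $1,J$.
\end{theorem}

\begin{proof}
Let $\phi$ be an endomorphism, and set $y=\phi(\pi z)$. Then $y$ satisfies every $K\Aut(F_n)$-linear relation satisfied by $z$.

\emph{Step 1: $y_S=0$ if $|S|>r$.}
This is clear in case (b). In case (a), $y$ is fixed by all $\iota_i$. So it has a lift $\tilde y\in C_d(n)$ that is fixed by all $\iota_i$, obtained by applying $\prod_i(1+\iota_i)/2$ to any lift. No diagram in $\tilde y$ has exactly one endpoint on an arc. Hence the supports have at most $d$ elements.

\emph{Step 2: $y_S=0$ if $S\not\subset[r]$.}
Let $i>r$, and suppose that $S$ is maximal among the sets with $i\in S$ and $y_S\ne0$. By Step 1 there is $j\notin S$. Arc $i$ of $z$ is empty, so $(\tau_{ji}^+-1)y=0$. Consider the component with support $(S\setminus\{i\})\cup\{j\}$. Only $y_S$ and $y_{S\cup\{j\}}=0$ can contribute, and the contribution of $y_S$ is its image under the transposition $(i\,j)$. Hence $y_S=0$, a contradiction.

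\emph{Step 3: $y=y_{[r]}$.}
For $i\le r$, we have
$$(\tau_{ni}^++\tau_{ni}^-)z=2z+2(i\,n)z\quad\text{in case (a)},\qquad \tau_{ni}^+z=z+(i\,n)z\quad\text{in case (b)}.$$
Apply these relations to $y$, and take the component with support $S\subset[r]\setminus\{i\}$. We obtain $2y_S=4y_S$ and $y_S=2y_S$, respectively. So $y_S=0$.

\emph{Step 4: $y=\pi\Phi_x(z)$ for a unique $x\in(K\cP)^{\gpH}$.}
In case (b), Step 3 gives $y\in K\cP$. Since $y$ is fixed by $\gpH$, we take $x=y$.

In case (a), we may replace $\tilde y$ by $\tilde y_{[d]}$. Its diagrams have exactly two endpoints on each of the first $d$ arcs. So $\tilde y=\mu(x)$ for some $x\in K\cP$, where $\mu$ concatenates the arcs $2i-1$ and $2i$ for each $i$. Since $\tilde y$ is fixed by the $\iota_i$, the element $x$ is fixed by $\gpS_2^d$. Now double the first $d$ arcs, by $x_{2i-1},x_{2i}\mapsto x_i$, and take the component with support $[2d]$. This sends $y$ to $2^dx$, so $y$ determines $x$. Since $y$ is fixed by $\gpS_d$, it follows that $x$ is fixed by $\gpH$. Finally $\Phi_x(z)=\Phi_x(\mu\sigma_0)=\mu(x)=\tilde y$.

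\emph{Step 5: conclusion.}
By Lemma \ref{lem:cyclic}, we have $\phi\pi=\pi\Phi_x$ on $C_d(n)$. In case (b), this gives $\pi\Phi_x(\rho)=0$. In case (a), it gives $\pi\Phi_x(\rho')=0$ for the 4T relator
$$\rho'=[c_{12},c_{13}+c_{23}]\,c_{44}\cdots c_{d+1,d+1}\in C_d(d+1)\subset C_d(n).$$
Doubling the arcs $4,\dots,d+1$, renumbering and projecting to a support sends $\rho'$ to $2^{d-2}\rho$. These operations commute with $\pi\Phi_x$, so again $\pi\Phi_x(\rho)=0$. By Lemma \ref{lem:4T}, we have $x\in K\sigma_0+K\sall$, that is, $\phi\in K+KJ$. The maps $1$ and $J$ are linearly independent by the uniqueness in Step 4, since $\sigma_0$ and $\sall$ are linearly independent.
\end{proof}

\begin{corollary}\label{cor:ring}
In cases (a) and (b), suppose that the only idempotents of $K$ are $0\ne1$. If $(2d-1)!!\notin K^\times$, then the $\Aut(F_n)$-module $A_d(n)$ is indecomposable. Otherwise $A_d(n)=\im J\oplus\ker J$ is an indecomposable decomposition.
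\end{corollary}

\begin{proof}
Set $k=(2d-1)!!$, and let $\alpha+\beta J$ be an idempotent. By \eqref{eq:JJ}, both $\alpha$ and $\alpha+\beta k$ are idempotents of $K$. If they are equal, then $(\beta J)^2=\beta^2kJ=0$. Two commuting idempotents with nilpotent difference coincide, so $\beta J=0$. If they differ, then $\beta k=\pm1$, so $k$ is a unit, and the idempotent is $J/k$ or $1-J/k$.
\end{proof}

\begin{remark}\label{rem:sharp}
The ranges in Theorem \ref{th:ring} cannot be enlarged much. Summing over subsets of the chords gives natural maps $A_d\to A_e\otimes A_{d-e}$.

Let $K=\Q$ and $2\le n\le d-1$. The module $A_n(n)$ has the trivial quotient $\Sym^n(\Sym^2V_n)\to\det^2$. This gives a map $A_d(n)\to A_{d-n}(n)\to\Sym^{2(d-n)}V_n$. It is onto, since on diagrams without trivalent vertices the first map is dual to multiplication by the discriminant. The target embeds in $A_{d,1}(n)$, by means of $d-n$ struts of one color with $n$ bubbles inserted. The resulting nonzero endomorphism has image in $A_{d,1}(n)$, so it does not lie in $\Q+\Q J$.

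Let $K=\mathbb F_2$, let $d$ be a power of $2$, and let $n=2d-2$. The module $A_{d-1}(n)$ has the trivial quotient $\Sym^n(K^n)\to\Lambda^n(K^n)$. The resulting map $A_d(n)\to A_1(n)=\Sym^2(K^n)$ sends $c_{12}\cdots c_{n-1,n}c_{11}$ to $c_{11}\ne0$. Composing with the $d$-th power map, we obtain an endomorphism whose image is a nonzero proper subspace of $\im J\cong\Sym^{2d}(K^n)$. It does not lie in $K+KJ$.
\end{remark}

\section{Lemmas on open Jacobi diagrams}\label{s:open}

In this section and the next, we work over $\C$. We say that an $\gpS_\ell$-module \emph{has at most $k$ rows} if this holds for the partitions of all its irreducible constituents. This property passes to duals and to restrictions to $\gpS_r$, $r\le\ell$.

\subsection{Schur--Weyl duality for $D_\ell$}

\begin{lemma}\label{lem:rows}
The module $D_\ell$ has at most $d+1$ rows.
\end{lemma}

\begin{proof}
We must show that antisymmetrizing a set $R$ of $d+2$ legs kills every diagram. A component of degree $e$ has at most $e+1$ legs, with equality only for trees. So at least two components are trees with all their legs in $R$.

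A strut is killed by antisymmetrization. A tree with at least four legs is a linear combination of caterpillars by IHX. Each caterpillar ends in a subtree $[[p,q],r]$, which is killed by the Jacobi identity. In the remaining case both trees are tripods. Exchanging them is an odd permutation of $R$ that fixes the diagram.
\end{proof}

\begin{lemma}\label{lem:color}
Let $L\subset U$ be finite-dimensional vector spaces, let $D$ be a finite-dimensional $\gpS_\ell$-module with at most $\dim L$ rows, and let $r\le\ell$.
\begin{enumerate}
\item If $\xi\in D$ and $t\otimes\xi=0$ in $L^{\otimes\ell}\otimes_{\gpS_\ell}D$ for all $t\in L^{\otimes\ell}$, then $\xi=0$.
\item The maps $U^{\otimes r}\otimes_{\gpS_r}D\to U^{\otimes\ell}\otimes_{\gpS_\ell}D$ that color the last $\ell-r$ legs by elements of $L$ are jointly injective.
\item The maps $L^{\otimes\ell}\otimes_{\gpS_\ell}D\to L^{\otimes r}\otimes_{\gpS_r}D$ that contract $\ell-r$ colors with elements of $L^*$, summed over all choices of legs, are jointly surjective.
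\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis says that every $\gpS_\ell$-map $D\to(L^{\otimes\ell})^*$ kills $\xi$. The target contains every irreducible module with at most $\dim L$ rows, so $\xi=0$.

(2) The common kernel $Z$ is stable under the stabilizer of $L$ in $\GL(U)$, which contains a Borel subgroup. If $Z\ne0$, it contains a highest weight vector. Its weight has at most $\dim L$ rows, so it lies in $L^{\otimes r}\otimes_{\gpS_r}D$. By Schur--Weyl duality, the $\GL(L)$-submodule $Z\cap(L^{\otimes r}\otimes_{\gpS_r}D)$ equals $L^{\otimes r}\otimes_{\gpS_r}D'$ for some $\gpS_r$-submodule $D'\subset D$. By (1), we have $D'=0$, a contradiction.

(3) This is dual to (2) for $U=L$, applied to $L^*$ and $D^*$.
\end{proof}

\begin{proposition}\label{prop:base}
Let $\dim L\ge d+1$. An endomorphism $\phi$ of $M(L)$ that commutes with $\GL(L)$ and with all $T(u;\lambda,\lambda')$ is a linear combination of $1$ and $J$.
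\end{proposition}

\begin{proof}
By Lemma \ref{lem:rows} and Schur--Weyl duality, $\phi$ acts on $M_\ell(L)$ as $1\otimes\phi_\ell$ with $\phi_\ell\in\End_{\gpS_\ell}(D_\ell)$. Let $b\colon D_\ell\to D_{\ell-1}$ join the last two legs. The operator $T(u;\lambda,\lambda')$ is the composite
$$M_\ell(L)\to L^{\otimes(\ell-2)}\otimes_{\gpS_{\ell-2}}D_\ell\xrightarrow{1\otimes b}L^{\otimes(\ell-2)}\otimes_{\gpS_{\ell-2}}D_{\ell-1}\to M_{\ell-1}(L),$$
where the outer maps are those of Lemma \ref{lem:color} (3) and (2). It follows that $1\otimes(\phi_{\ell-1}b-b\phi_\ell)=0$. Since $D_{\ell-1}$ has at most $\dim L$ rows, we obtain $\phi_{\ell-1}b=b\phi_\ell$.

Every diagram is obtained from $\sigma_0\in D_{2d}=\C\cP$ by renumbering and joining legs. So $\phi$ is determined by $x=\phi_{2d}(\sigma_0)\in(\C\cP)^{\gpH}$. The two diagrams obtained from $\sigma_0$ by joining leg $3$ to leg $1$ and to leg $2$ cancel by AS. Hence the same holds for $x$. By the STU relation this says that $\pi(b_{13}+b_{23})x=0$, and Lemma \ref{lem:4T} applies.
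\end{proof}

\subsection{Cutting a vertex}
Let $F$ be a linear form on $D_\ell$ that is antisymmetric in two distinguished legs $p,q$. For a diagram with $\ell+1$ legs, three of which are distinguished and called $r_1,r_2,r_3$, set
$$\delta F(r_1,r_2,r_3)=F([r_2,r_3],r_1)+F([r_3,r_1],r_2)+F([r_1,r_2],r_3).$$
Here $F([r_2,r_3],r_1)$ means that we join $r_2$ and $r_3$, call the new leg $p$, and call $r_1$ the leg $q$. This defines $\delta F\in D_{\ell+1}^*$. The following lemma is the analogue of the vanishing of the second cohomology of a semisimple Lie algebra.

\begin{lemma}\label{lem:cut}
If $\delta F=0$, then there is $h\in D_{\ell-1}^*$ such that $F(\Gamma)=h(\Gamma_{[p,q]})$ for all $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be a diagram with $\ell-1$ legs, and let $*$ be its distinguished leg. If $*$ lies on a strut, set $h(\Gamma')=0$. Otherwise $*$ is adjacent to a trivalent vertex $v$. Deleting $*$ and $v$ gives a diagram $\Gamma$ with $\Gamma'=\Gamma_{[p,q]}$, unique up to simultaneously exchanging $p,q$ and reversing $v$. Every component of $\Gamma$ has a leg. Set $h(\Gamma')=F(\Gamma)$, where the order of $p,q$ is given by the orientation of $v$.

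The AS relation at $v$ holds for $h$ because $F$ is antisymmetric. An IHX relation along an edge at $v$ has $*$ as one of its four ends, and $h$ sends it to a value of $\pm\delta F$. Every other AS or IHX relation either has $*$ on a strut in all its terms, or is sent to a relation in $D_\ell$. So $h$ is well defined.
\end{proof}

\section{Action of the Torelli group on $A_d(2g)$}\label{s:torelli}

In this section, we prove Theorem \ref{intro:torelli}. We assume that $g\ge d+1$, and we write $V=V_{2g}$, $M=M(V)$ and $N=\ker J\subset M$.

\subsection{The operators $T_\eta$}
Let $\omega$ be the intersection form on $V$, and regard $v\in V$ also as the linear form $\omega(v,\cdot)$. For $\eta\in\Lambda^3V$, define $T_\eta\colon M_\ell\to M_{\ell-1}$ by
$$T_{u\wedge v\wedge w}=T(u;v,w)+T(v;w,u)+T(w;u,v).$$
By Proposition \ref{prop:der}, this is the action of the subspace $\Lambda^3V$ of the space $V\otimes\Lambda^2V$ of derivations of degree $1$. We use the following theorem.

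\begin{theorem}[Johnson \cite{J}, Hain \cite{H1}]\label{th:hain}
Let $g\ge3$. The Zariski closure of $\cI_{g,1}$ in $\Aut(\p)$ is conjugate to the prounipotent group whose Lie algebra is topologically generated by the subspace $\Lambda^3V$ of the derivations of degree $1$.
\end{theorem}

This form of the statement is explained in \cite[Sections 1.4 and 1.6]{H2}. The action on $\p$ is a morphism of mixed Hodge structures \cite[Lemma 4.5]{H1}, so its image is graded for a splitting of the weight filtration of $\p$. It is generated in weight $-1$, where it is the image of the Johnson homomorphism. Any two such gradings of $\p$ are conjugate in $\Aut(\p)$.

Let $E$ be the algebra of endomorphisms of $N$ that commute with all $T_\eta$. Since $J$ commutes with $\Aut(\p)$, Theorem \ref{th:hain} gives
\begin{equation}\label{eq:E}
 \End_{\C\cI_{g,1}}(A_dQ(2g))\cong E.
\end{equation}
Let $G=\Sp(V)\times\C^\times$, where $t\in\C^\times$ acts on $M_\ell$ by $t^\ell$. This group normalizes the space of the $T_\eta$, so it acts on $E$ by conjugation.

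Fix a basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $V$ such that $\omega(a_i,b_k)=\delta_{ik}$ and such that $L=\langle a_i\rangle$ and $L'=\langle b_i\rangle$ are Lagrangian. We regard $\GL(L)$ as the subgroup of $\Sp(V)$ that preserves $L$ and $L'$. Let $M_\ell^j$ be the span of the diagrams with $j$ legs colored by $L'$ and $\ell-j$ legs colored by $L$, and set $M^j=\bigoplus_\ell M_\ell^j$. Then $M^0=M(L)$. The element $H\in\mathfrak{sp}(V)$ that is $1$ on $L$ and $-1$ on $L'$ acts on $M^j_\ell$ by $\ell-2j$.

If $s$ of the vectors $u,v,w$ lie in $L'$ and the others lie in $L$, then
\begin{equation}\label{eq:shift}
 T_{u\wedge v\wedge w}(M^j)\subset M^{j+s-2}.
\end{equation}
The subalgebra $\n=\{A\in\mathfrak{sp}(V):AV\subset L',\ AL'=0\}$ maps $M^j$ to $M^{j+1}$.

Define $\mm\colon M_\ell\to V^{\otimes(\ell-2)}\otimes_{\gpS_{\ell-2}}D_{\ell-1}$ by
$$\mm\Gamma=\frac12\sum_{p\ne q}\omega(c_p,c_q)\,\Gamma_{[p,q]},$$
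where the new leg is left uncolored. For $a\in L$, set $\eta(a)=\sum_ia\wedge a_i\wedge b_i$.

\begin{lemma}\label{lem:moment}
If $y\in M_\ell$ and $T_{\eta(a)}y=0$ for all $a\in L$, then $\mm y=0$.
\end{lemma}

\begin{proof}
The operator $\sum_iT(a;a_i,b_i)$ is $\mm$ followed by coloring the new leg by $a$. For $c\in V$ we have $\sum_i(\omega(a_i,c)b_i-\omega(b_i,c)a_i)=c$. Hence
$$\sum_i\bigl(T(a_i;b_i,a)+T(b_i;a,a_i)\bigr)\Gamma=\sum_p\omega(a,c_p)\sum_{q\ne p}\Gamma_{[p,q]},$$
where the new leg has color $c_q$. This vanishes by \eqref{eq:inv}. So $T_{\eta(a)}y$ is obtained from $\mm y$ by coloring the new leg by $a$. The claim follows from Lemmas \ref{lem:rows} and \ref{lem:color} (2).
\end{proof}

\subsection{Linear forms on $M_\ell^j$}
Let $\ell=m+2j$. We call $F\in D_\ell^*$ \emph{$j$-admissible} if it is antisymmetric in each of the pairs of legs $(m+1,m+2),\dots,(\ell-1,\ell)$ and invariant under permutations of these pairs. For such an $F$ and $u=(u_1,\dots,u_m)\in(L')^m$, define $f_{u,F}\in M_\ell^*$ by
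$$f_{u,F}(\Gamma)=\sum\ \prod_{i=1}^m\omega(u_i,c_i)\prod_{s=1}^j\omega(c_{m+2s-1},c_{m+2s})\ F(\Gamma),$$
where the sum is over all numberings of the legs of $\Gamma$. This form is \emph{supported on} $M_\ell^j$, that is, it vanishes on $M_\ell^i$ for $i\ne j$.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item If $F$ is $j$-admissible and $f_{u,F}=0$ for all $u$, then $F=0$.
\item Let $\mathcal F$ be a nonzero $\GL(L)$-stable space of linear forms on $M_\ell$ that are supported on $M_\ell^j$ and vanish on $\n M_\ell$. Then $\ell\ge2j$, and there is a $j$-admissible $F\ne0$ such that $f_{u,F}\in\mathcal F$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta$ be an alternating form on $L$. The map $L\to V$ given by $a_i\mapsto a_i+\frac12\sum_k\beta(a_k,a_i)b_k$ pulls $\omega$ back to $\beta$. It pulls the forms $\omega(u_i,\cdot)$ back to arbitrary elements $\lambda_i\in L^*$. Pulling back $f_{u,F}$ to $M_\ell(L)$, we obtain
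$$(\lambda_1\otimes\dots\otimes\lambda_m\otimes\beta^{\otimes j})\otimes F=0\quad\text{in }(L^*)^{\otimes\ell}\otimes_{\gpS_\ell}D_\ell^*.$$
Polarizing in $\beta$ and using the symmetries of $F$, we see that $t\otimes F=0$ for all $t\in(L^*)^{\otimes\ell}$. So $F=0$ by Lemmas \ref{lem:rows} and \ref{lem:color} (1).

(2) We use Weyl's construction \cite[Section 17.3]{FH}. The space $(V^*)^{\otimes\ell}$ is spanned by the permutations of the tensors $t\otimes\omega^{\otimes k}$, where $t$ is traceless of degree $\ell-2k$. The irreducible $\Sp(V)$-constituents of the traceless tensors of degree $r$ correspond to partitions of $r$. In each of them the $\n$-invariants form the extreme eigenspace of $H$, which lies in $((V/L')^*)^{\otimes r}$. Taking $\n$-invariants is exact on $\Sp(V)$-modules. Hence the $\n$-invariant forms on $M_\ell$ that are supported on $M_\ell^j$ are spanned by the $f_{u,F}$.

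They therefore form a quotient of $(L')^{\otimes m}\otimes_{\gpS_m}D^{\mathrm{adm}}$, where $D^{\mathrm{adm}}$ is the space of $j$-admissible forms. By Schur--Weyl duality, the preimage of $\mathcal F$ is $(L')^{\otimes m}\otimes_{\gpS_m}D'$ for some nonzero $D'\subset D^{\mathrm{adm}}$. Any nonzero $F\in D'$ has the required property.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $j\ge1$, and let $F$ be $j$-admissible. Suppose that $f_{u,F}\circ T_\eta=0$ on $M_{\ell+1}$ for all $u$ and all $\eta\in\Lambda^3L'$. Then every $f_{u,F}$ vanishes on $\ker\mm$.
\end{lemma}

\begin{proof}
Form $\delta F$ with respect to the first pair of legs. It is $(j-1)$-admissible, with $r_1,r_2,r_3$ numbered $m+1,m+2,m+3$. Let $b,b',b''\in L'$. The new leg in $T_{b\wedge b'\wedge b''}\Gamma$ has its color in $L'$, and $\omega(u_i,L')=0$. So only the numberings that put this leg in one of the $j$ pairs contribute to $f_{u,F}$. By admissibility, the $2j$ possible positions contribute equally. Taking the position $m+1$, and summing over the three cyclic terms of $T_{b\wedge b'\wedge b''}$, we obtain
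$$f_{u,F}\circ T_{b\wedge b'\wedge b''}=2j\,f_{(u,b,b',b''),\,\delta F}.$$
Thus $\delta F=0$ by Lemma \ref{lem:forms} (1). By Lemma \ref{lem:cut}, we have $F(\Gamma)=h(\Gamma_{[m+1,m+2]})$ for some $h$. In the definition of $f_{u,F}(\Gamma)$, first sum over the choices of the legs $m+1$ and $m+2$. This shows that $f_{u,F}(\Gamma)$ is a linear function of $\mm\Gamma$.
\end{proof}

\subsection{Indecomposability}

\begin{proposition}\label{prop:local}
The only idempotents of $E^G$ are $0$ and $1$.
\end{proposition}

\begin{proof}
Let $\phi\in E^G$ be an idempotent, and extend it to $M$ by zero on $\im J$. It preserves each $M_\ell^j$. For $a\in L$ and $b,b'\in L'$, the operator $T_{a\wedge b\wedge b'}$ restricts to $T(a;b,b')$ on $M^0=M(L)$. By Proposition \ref{prop:base}, the restriction of $\phi$ to $M^0$ is a linear combination of $1$ and $J$. So it is $0$ or the projection onto $N\cap M^0$. Replacing $\phi$ by $1_N-\phi$ if necessary, we may assume that $\phi(M^0)=0$. We show that $\phi=0$.

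Suppose not. Let $j\ge1$ be minimal with $\phi(M^j)\ne0$, and choose $\ell$ with $\phi(M_\ell^j)\ne0$. By \eqref{eq:shift}, we have
$$T_{\eta(a)}\phi(M_\ell^j)=\phi T_{\eta(a)}(M_\ell^j)\subset\phi(M^{j-1})=0$$
for $a\in L$. By Lemma \ref{lem:moment}, it follows that
\begin{equation}\label{eq:kerm}
 \phi(M_\ell^j)\subset\ker\mm.
\end{equation}

Let $\mathcal F$ be the space of forms $f\in M_\ell^*$ that are supported on $M_\ell^j$ and satisfy $f\phi=f$. It is nonzero and $\GL(L)$-stable. Let $A$ be an element of $\n$ or an operator $T_\eta$ with $\eta\in\Lambda^3L'$. For $f\in\mathcal F$, the form $fA$ is supported on $M^{j-1}$, where $\phi$ vanishes. Hence
$$fA=f\phi A=fA\phi=0.$$
By Lemma \ref{lem:forms} (2), there is $F\ne0$ with $f_{u,F}\in\mathcal F$ for all $u$. By Lemma \ref{lem:delta} and \eqref{eq:kerm}, we have $f_{u,F}=f_{u,F}\phi=0$ for all $u$. This contradicts Lemma \ref{lem:forms} (1).
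\end{proof}

We pass from $E^G$ to $E$ by an argument in the style of Clifford theory.

\begin{proposition}\label{prop:clifford}
We have $E/\rad E=\C$.
\end{proposition}

\begin{proof}
Set $\bar E=E/\rad E$. By Proposition \ref{prop:local}, the finite-dimensional algebra $E^G$ is local. Since $G$ is reductive, $E^G\to\bar E^G$ is onto, so $\bar E^G$ is local. The connected group $G$ fixes the central idempotents of $\bar E$. Hence $\bar E=\End(W)$ for some vector space $W$. The resulting map $G\to\mathrm{PGL}(W)$ lifts to $\GL(W)$, because $\Sp(V)$ is semisimple and simply connected. Since $\End_G(W)$ is local, $W$ is irreducible. We choose the lift so that $\C^\times$ acts trivially. Let $\nu$ be the highest weight of $W$. We must show that $\nu=0$.

Each quotient $(\rad E)^iN/(\rad E)^{i+1}N$ is $G$-isomorphic to the tensor product of $W$ and a $G$-module. Therefore, for each $\ell$,
$$N\cap M_\ell\cong W\otimes W_\ell$$
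for some $\Sp(V)$-module $W_\ell$. The top eigenspace of $H$ in a nonzero $\Sp(V)$-module is a polynomial $\GL(L)$-module. For $W$ it is the Schur module $\repS_\nu L$, and for a tensor product it is the tensor product of the top eigenspaces. Whenever $N\cap M_\ell(L)\ne0$, we thus have
\begin{equation}\label{eq:div}
 N\cap M_\ell(L)\cong\repS_\nu L\otimes U_\ell
\end{equation}
with $U_\ell$ polynomial. By the Littlewood--Richardson rule, every partition occurring in this module contains $\nu$.

For $\ell<2d$ we have $M_\ell\subset N$. The space $M_3(L)$ contains $\Lambda^3L$, by the tripod with $d-2$ bubbles inserted. The space $M_{2d-2}(L)$ contains $\Sym^{2d-2}L$, by $d-1$ struts of one color with one bubble inserted. Both diagrams are detected by the $\mathfrak{so}_3$ weight system. So $\nu$ is contained in a column and in a row, and $\nu=0$ or $\nu=(1)$.

Suppose that $\nu=(1)$. We have
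$$0\ne N\cap M_{2d}(L)\subset\Sym^d(\Sym^2L)=\bigoplus_{\lambda\vdash d}\repS_{2\lambda}L.$$
Let $\repS_\kappa L$ be a constituent of $U_{2d}$. Then $\kappa$ is contained in some $2\lambda$, so it has at most $d<g$ rows. By \eqref{eq:div} and Pieri's rule, the partition $(\kappa,1)$ occurs in $\Sym^d(\Sym^2L)$. This is impossible, since it has an odd part.
\end{proof}

\begin{theorem}\label{th:torelli}
Let $g\ge d+1$, and let $\Lambda$ be a subgroup of $\Aut(F_{2g})$ that contains a subgroup of finite index of $\cI_{g,1}$. Over any field $\K$ of characteristic $0$, the $\Lambda$-module $A_dQ(2g)$ is indecomposable.
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ has finite index in $\cI_{g,1}$. It then has the same Zariski closure in $\GL(A_dQ(2g))$ as $\cI_{g,1}$, since unipotent groups are connected. The module is defined over $\Q$, and its endomorphism algebra commutes with extension of scalars. By \eqref{eq:E} and Proposition \ref{prop:clifford}, the algebra over $\Q$ is the sum of $\Q$ and a nilpotent ideal. So the algebra over $\K$ is local.
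\end{proof}

Since $A_dP(2g)=\Sym^{2d}V_{2g}$ is a simple $\Sp(2g;\Z)$-module, Theorem \ref{intro:torelli} follows.

\begin{remark}\label{rem:johnson}
Let $\gamma$ lie in the $r$-th term of the Johnson filtration, that is, let it act trivially on the free nilpotent quotient of $F_{2g}$ of class $r$. By Proposition \ref{prop:der}, the operator $\gamma-1$ lowers the number of legs by at least $r$. For $d=r=2$, the subspace $M_3$ is therefore a proper direct summand of $N$. For $r=3$ and any $d$, a nonzero diagram of one color in $M_{2d-2}$ is fixed and does not lie in the span of the images of the $\gamma-1$. So it spans a direct summand.
\end{remark}

\section{The $\Aut(F_3)$-module $A_3(3)$}\label{s:three}

In this section, we take $d=n=3$ and write $V=V_3$.

\begin{theorem}\label{th:three}
Over $\K$, the $\Aut(F_3)$-module $A_3Q(3)$ has a proper direct summand isomorphic to the simple module $\repS_{(2,2)}V$.
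\end{theorem}

\begin{proof}
We may take $\K=\Q$. We denote diagrams by the corresponding expressions in a metric Lie algebra. Let $q_{ij}=\langle v_i,v_j\rangle$ be the strut and $w_{ij}=\tr(\ad v_i\ad v_j)$ the wheel with two legs. Set
\begin{gather*}
 Y=\langle v_1,[v_2,v_3]\rangle,\qquad Y'=\tr(\ad v_1\ad[v_2,v_3])=2\tr(\ad v_1\ad v_2\ad v_3),\\
 I=\langle[v_1,v_2],[v_1,v_2]\rangle,\qquad R=q_{11}w_{22}+q_{22}w_{11}-2q_{12}w_{12}.
\end{gather*}
Thus $Y'$ is the tripod with a bubble on any one of its edges. The elements $I,R\in M_4(V)$ are highest weight vectors of weight $(2,2,0)$. They are nonzero by the $\mathfrak{so}_3$ weight system, and they are linearly independent because they have different numbers of components.

\emph{The submodule.}
Let $T=T(v_3;v_1^*,v_2^*)$, where $v_i^*$ is the dual basis. Each of the following diagrams has four pairs of legs to be joined, and we obtain
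$$T(q_{11}w_{22})=T(q_{22}w_{11})=4Y',\qquad T(q_{12}w_{12})=-2Y',\qquad T(I)=-3Y'.$$
In the second formula, the two pairs lying on a single component contribute $0$. In the third, the two pairs at a common vertex contribute $-Y'$ each, and the other two contribute $-Y'/2$ each. Hence $T$ kills
$$\zeta=R+4I.$$
The color $v_3$ does not occur in $\zeta$. So joining a leg of color $v_1$ to a leg of color $v_2$ in all possible ways gives zero, with the new leg left uncolored. Every tree with at least two leaves has two leaves at a common vertex. By Proposition \ref{prop:der}, all derivations of positive degree therefore kill $\zeta$. It follows that the $\GL(V)$-span $S\cong\repS_{(2,2)}V$ of $\zeta$ is a simple $\Aut(F_3)$-submodule of $A_3Q(3)$, on which $\IA(3)=\ker(\Aut(F_3)\to\GL(3;\Z))$ acts trivially. It is a proper submodule, since it does not contain $M_5(V)$.

\emph{The image of $M_5(V)$.}
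Let $Z\subset M_4(V)$ be the sum of the images of $M_5(V)=\Sym^2V\otimes\Lambda^3V$ under the operators $T(u;\lambda,\lambda')$. It is a quotient of
$$M_5(V)\otimes V\otimes\Lambda^2V^*\cong\Sym^2V\otimes V\otimes V,$$
which contains $\repS_{(2,2)}V$ exactly once. We have
$$T(v_2;v_1^*,v_3^*)(q_{11}Y)=q_{11}w_{22}-2I.$$
In $\Sym^2V\otimes\Sym^2V$, the $(2,2)$-component of $q_{11}w_{22}$ is $R/3$. So the highest weight vectors of weight $(2,2,0)$ in $Z$ are the multiples of $R-6I$. In particular, $\zeta\notin Z$.

\emph{The splitting.}
Write $A=A_3(3)$ and $A^k=A_{3,k}(3)$. For a submodule $B$, let $[B,\IA(3)]$ be the span of the elements $b\gamma-b$ with $b\in B$ and $\gamma\in\IA(3)$. Set $B'=[A^1,\IA(3)]+A^3$. By Proposition \ref{prop:der}, we have $B'\subset Z+A^3$, so $\zeta\notin B'$.

The map $(a,\gamma)\mapsto a\gamma-a$ induces an equivariant surjection
$$(A/A^1)\otimes H_1(\IA(3);\Q)\to([A,\IA(3)]+B')/B'.$$
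We have $H_1(\IA(3);\Q)\cong V\otimes\Lambda^2V^*$ \cite{Kaw} and $A/A^1=M_6(V)$. So $-1\in\GL(3;\Z)$ acts on the source, and hence on the target, by $-1$. On the other hand it fixes $\zeta$, which has four legs. Since $\zeta\notin B'$, it follows that $\zeta\notin[A,\IA(3)]$.

Thus $S$ embeds in the $\GL(3;\Z)$-module $A/[A,\IA(3)]$. Every finite-dimensional $\Q\GL(3;\Z)$-module is semisimple \cite[Section 16]{BMS}. So there is an equivariant retraction $A\to S$, and we restrict it to $A_3Q(3)$.
\end{proof}

\end{document}
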